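\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Tame}{\mathrm{Tame}(\mathrm{SL}_2(\bbC))}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{\textbf{A short proof of the acylindrical hyperbolicity of the tame automorphism group of SL$_2(\bbC)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary criterion for an extension of degree two of an amalgamated product to be acylindrically hyperbolic.

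As an application, we obtain a short and self-contained proof of Martin's theorem that the tame automorphism group of $\SL(\bbC)$ is acylindrically hyperbolic. The required splitting comes from a ping-pong argument comparing the degrees of two matrix entries, and no CAT(0) geometry is involved.
\end{abstract}

The group of polynomial automorphisms of the plane is an amalgamated product, and Minasyan--Osin deduced its acylindrical hyperbolicity from the action on the Bass--Serre tree \cite{MO}. In dimension three, the groups that are best understood are groups of \textit{tame} automorphisms. The tame group of the affine quadric $\SL(\bbC)$, a subgroup of the Cremona group of $\mathbb{P}^3$, was introduced by Lamy--V\'en\'ereau \cite{LV}. Martin proved that it is acylindrically hyperbolic \cite[Theorem C]{Martin}, and Lamy--Przytycki later did the same for the tame group of $\bbC^3$ \cite{LP}.

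The known proofs of Martin's theorem have two layers. The first is the work of Bisi--Furter--Lamy \cite{BFL}, who build a square complex on which $\Tame$ acts and show, using the reduction theory of \cite{LV} and a study of links, that it is CAT(0) and hyperbolic. The second is a criterion adapted to such actions. Martin uses large angles in links to construct \"uber-contracting elements, and then applies a theorem of Bestvina--Bromberg--Fujiwara \cite{BBF}. Chatterji--Martin \cite{CM} and Genevois \cite{Genevois} use instead well-separated hyperplanes, whose existence comes from the work of Caprace--Sageev \cite{CS}.\\

The purpose of this article is to replace both layers by short arguments about one simplicial tree. The tree is acted upon only by a subgroup of index two, and this is a real obstacle: whether acylindrical hyperbolicity passes to finite index overgroups is an open question \cite[Question 2]{MOerratum} (see \cite{SV} for a recent discussion). We get around it by coning off subtrees until the missing involution acts. For a subgroup $C$, we write $C^\tau=\tau C\tau^{-1}$.

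\begin{thmA}
Let $G=G^+\rtimes\langle\tau\rangle$, where $\tau$ has order two and $G^+=R*_HA$ with $R\neq H\neq A$. Suppose that:
\begin{itemize}
\item[$1)$] each of $R^\tau$ and $A^\tau$ is generated by elements of $R\cup A$,
\item[$2)$] $R^\tau H\neq G^+$,
\item[$3)$] $H\cap\gamma H\gamma^{-1}$ is finite for some $\gamma\in G^+$.
\end{itemize}
If $G$ is not virtually cyclic, then it is acylindrically hyperbolic.
\end{thmA}

An automorphism of $\SL(\bbC)$ is a matrix $\left(\begin{smallmatrix}f_1&f_2\\f_3&f_4\end{smallmatrix}\right)$ of regular functions. Everything we need about the tame group can be read on the ratio $f_3/f_1$. The sign of its degree provides a ping-pong table, which gives the following splitting (the subgroups are defined in Section \ref{sec:moves}).

\begin{thmB}
The special tame group $G^+$, of index two in $\Tame$, is the amalgamated product $R*_HA$.
\end{thmB}

The same ratio, taken modulo terms of negative degree, is used to check conditions $2)$ and $3)$. We thus recover the main theorem of \cite{Martin}:

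\begin{thmC}[Martin]
$\Tame$ is an acylindrically hyperbolic group. It is therefore SQ-universal, and it contains non-trivial free normal subgroups.
\end{thmC}

Our proof of acylindrical hyperbolicity assumes only basic Bass--Serre theory \cite{Serre} and the standard characterisation by WPD elements (Theorem \ref{thm:Osin}). We neither use nor reprove the general criteria of \cite{Martin}, and we use no result of \cite{BFL}.

Several ideas are borrowed. Lemma \ref{lem:parachute} is due to Lamy--V\'en\'ereau \cite[Section 3]{LV}, after Shestakov--Umirbaev \cite{SU} and V\'en\'ereau \cite{Venereau}, and Lemma \ref{lem:peak} condenses the case analysis of \cite[Section 4]{LV}. We prove both in full. The splitting of Theorem B corresponds to one of the two families of hyperplanes of the square complex, so it is implicit in \cite{BFL}; our contribution is its direct proof. The graph used for Theorem A is modelled on Hagen's contact graph \cite{Hagen} and is an easy case of coning off quasiconvex subsets \cite{KR}. The WPD condition is checked as in \cite{MO}.\\

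Theorem A is proved in Section 1 and Theorem B in Section 2; these two sections are independent. They are combined in Section 3.

\section{A criterion for acylindrical hyperbolicity via coned-off trees}

This section contains the proof of Theorem A, whose notation and hypotheses we keep throughout.

\subsection{A hyperbolic graph}

\begin{definition}[loxodromic WPD element]
Let $G$ act by isometries on a metric space with base point $o$. An element $g$ is \textit{loxodromic} if $n\mapsto g^no$ is a quasi-isometric embedding of $\mathbb{Z}$. It is \textit{WPD} if for every $\varepsilon>0$ there is an $n$ such that only finitely many elements of $G$ move both $o$ and $g^no$ by at most $\varepsilon$. Neither notion depends on $o$.
\end{definition}

\begin{thm}[{\cite[Theorem 1.2]{Osin}}]\label{thm:Osin}
A group which is not virtually cyclic, and which acts on a hyperbolic geodesic space with a loxodromic WPD element, is acylindrically hyperbolic.
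\end{thm}

Let $T$ be the Bass--Serre tree of $G^+=R*_HA$. Let $e$ be its base edge, with stabiliser $H$ and endpoints $v_R,v_A$.

\begin{definition}[the graph $Y$, shadows]
Let $Y$ be the graph with vertex set $G^+$ in which two elements are adjacent if they lie in a common coset $fC$, with $C\in\{R,A,R^\tau,A^\tau\}$. We denote its metric by $d$. The \textit{shadow} of such a coset is the union of edges $fCe\subset T$.
\end{definition}

The graph $Y$ is connected, and the whole group $G$ acts on it: $G^+$ by left multiplication and $\tau$ by conjugation. Since $ue$ meets $e$ for all $u\in R\cup A$, condition $1)$ implies that every shadow is a subtree.

\begin{lem}\label{lem:hyperbolic}
The graph $Y$ is hyperbolic.
\end{lem}

\begin{proof}
For each vertex $z$ of $T$, choose $f_z\in G^+$ such that $z\in f_ze$. A coset whose shadow contains $z$ has an element at distance at most $1$ from $f_z$.

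Let $p,p'\in G^+$ and let $z$ be a vertex of $[pv_R,p'v_R]$. Consecutive vertices of a geodesic from $p$ to $p'$ in $Y$ lie in common cosets. The shadows of these cosets have a connected union containing $pv_R$ and $p'v_R$, so one of them contains $z$. Hence
\begin{equation}\label{eq:detour}
d(p,f_z)+d(f_z,p')\leq d(p,p')+3.
\end{equation}

Now take $p_1,\dots,p_4\in G^+$. After renumbering, some vertex $z$ lies on all four segments $[p_iv_R,p_jv_R]$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. Put $S=\sum_i d(p_i,f_z)$. The three sums
\[d(p_1,p_2)+d(p_3,p_4),\qquad d(p_1,p_3)+d(p_2,p_4),\qquad d(p_1,p_4)+d(p_2,p_3)\]
are at most $S$, and the last two are at least $S-6$ by \eqref{eq:detour}. So the two largest differ by at most $6$, which is Gromov's four-point condition.
\end{proof}

\subsection{Construction of a WPD element}

\begin{lem}\label{lem:segment}
Some segment of $T$ is contained in no shadow.
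\end{lem}

\begin{proof}
By condition $2)$, the subtree $\Sigma=R^\tau e$ misses some vertex $z$. Choose $m\in G^+$ which fixes $z$ and moves the edge at $z$ pointing towards $\Sigma$. Then $m\Sigma\cap\Sigma=\emptyset$. For $C\in\{R,A\}$ it follows that $m\notin R^\tau CR^\tau$, since $m\in lCR^\tau$ with $l\in R^\tau$ would give $lv_C\in m\Sigma\cap\Sigma$.

Thus $m'=\tau m\tau$ does not belong to $RC^\tau R$. This means that $v_R$ and $m'v_R$ do not both lie in the shadow of a coset of $C^\tau$. Shadows of cosets of $R$ and $A$ have diameter $2$, so any segment of length at least $3$ containing $v_R$ and $m'v_R$ will do.
\end{proof}

\begin{proof}[Proof of Theorem A]
By condition $3)$, some segment $\sigma_1$ of $T$ has finite pointwise stabiliser in $G^+$. Let $\sigma_2$ be a segment given by Lemma \ref{lem:segment}. After extending and translating it, $\sigma_i$ is the path from $e$ to $g_ie$, where $g_i$ is a reduced word beginning in $A\setminus H$ and ending in $R\setminus H$. The element $g=g_1g_2$ is cyclically reduced, and its axis $\Lambda\subset T$ contains $\sigma_1$ and $g_1\sigma_2$. By periodicity, there is a constant $\kappa$ such that each segment of length $\kappa$ in $\Lambda$ contains translates of both $\sigma_1$ and $\sigma_2$.

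For $f\in G^+$, let $\pi(f)$ be the point of $\Lambda$ closest to $fv_R$. A subtree projects to its intersection with $\Lambda$ or to a single point, so every shadow has a projection of diameter less than $\kappa$. Hence $\pi\colon(G^+,d)\to\Lambda$ is $\kappa$-Lipschitz. As $\pi(g^n)=g^nv_R$, the element $g$ is loxodromic on $Y$.

Fix $\varepsilon>0$. Choose $n$ so large that $J=[v_R,g^nv_R]$ contains a translate $\sigma$ of $\sigma_1$ at distance at least $\kappa\varepsilon$ from both of its ends. Suppose that $h\in G^+$ moves the vertices $1$ and $g^n$ of $Y$ by at most $\varepsilon$. Then the ends of $hJ$ project to within $\kappa\varepsilon$ of the corresponding ends of $J$, so $\sigma\subset hJ$. There are finitely many embeddings of $\sigma$ in $J$, and each is induced by finitely many elements $h^{-1}$. So there are finitely many such $h$.

If $h,h'\in G\setminus G^+$ both move $1$ and $g^n$ by at most $\varepsilon/2$, then $h^{-1}h'$ belongs to the finite set just found. Therefore $g$ is WPD for the action of $G$, and Lemma \ref{lem:hyperbolic} and Theorem \ref{thm:Osin} finish the proof.
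\end{proof}

\section{A splitting of the special tame group}

We now turn to Theorem B, which we prove by following the degree of an automorphism along a sequence of elementary moves.

\subsection{Moves and degrees}\label{sec:moves}

Let $q=x_1x_4-x_2x_3$, $\bbC[\SL]=\bbC[x_1,\dots,x_4]/(q-1)$ and $X=\left(\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right)$. We work with automorphisms $f$ of the algebra $\bbC[\SL]$, and we identify $f$ with the matrix of the $f_i=f(x_i)$. Thus $fg$ is obtained by substituting the entries of $f$ in the matrix of $g$. (This replaces the automorphism group of the variety by its opposite, which is isomorphic to it.) For $P,Q\in\bbC[y,z]$, the \textit{column move} $c_P$ and the \textit{row move} $\ell_Q$ are
\[c_P=X\begin{pmatrix}1&P(x_1,x_3)\\0&1\end{pmatrix},\qquad
\ell_Q=\begin{pmatrix}1&0\\Q(x_1,x_2)&1\end{pmatrix}X.\]

By definition, $G=\Tame$ is generated by the orthogonal group $O(q)$ and the column moves. We have $O(q)=K\rtimes\langle\tau\rangle$, where $\tau$ is the transposition and $K=SO(q)$ consists of the maps $\alpha X\beta$ with $\alpha,\beta\in\SL(\bbC)$. Note that $\tau c_P\tau=\ell_P$. Let $B\subset K$ be the subgroup where $\alpha$ is lower triangular; it contains the moves given by constant polynomials. With $P$ and $Q$ ranging over $\bbC[y,z]$, we put
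\[H=\langle B,c_P\rangle,\qquad R=\langle K,c_P\rangle,\qquad A=\langle B,c_P,\ell_Q\rangle,\qquad G^+=\langle R,A\rangle.\]
The group $G^+$ is normalised by $\tau$. Its generators preserve the bi-invariant volume form $x_1^{-1}dx_1\wedge dx_2\wedge dx_3$, whose sign is changed by $\tau$. So $G=G^+\rtimes\langle\tau\rangle$.

The row moves form a group normalised by $B$. The column moves form a group normalised by the maps $\alpha X\beta$ with $\beta$ upper triangular. In particular, the maps $\alpha X$ normalise the subgroup of $H$ generated by the $X\beta$ and the $c_P$, so that $R=KH$.\\

The \textit{degree} of $u\in\bbC[\SL]$ is the least degree of a polynomial representing it, with $\deg0=-\infty$. Its \textit{leading form} $\bar u$ lies in the associated graded ring $\bbC[x_1,\dots,x_4]/(q)$. This ring is a domain, so $\deg uv=\deg u+\deg v$, and the degree extends to rational functions. We write $\deg^+=\max(\deg,0)$. For $f\in G$, put
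\[r_f=f_3/f_1,\qquad s_f=f_2/f_1,\qquad |f|=\max_i\deg f_i.\]
We call $|f|$ the \textit{height} of $f$; it only depends on the coset $fK$. The $f_i$ are non-constant and $f_1f_4-f_2f_3=1$, so $\deg f_1f_4=\deg f_2f_3$. This gives
\begin{equation}\label{eq:height}
|f|=\deg f_1+\deg^+r_f+\deg^+s_f.
\end{equation}
The triple $(f_1,r_f,s_f)$ determines $f$, and the moves act on it as follows:
\begin{equation}\label{eq:moves}
fc_P\leftrightarrow\big(f_1,\ r_f,\ s_f+P(f_1,f_3)\big),\qquad
f\ell_Q\leftrightarrow\big(f_1,\ r_f+Q(f_1,f_2),\ s_f\big).
\end{equation}

\begin{lem}\label{lem:ratio}
For each $h\in H$, there are $\lambda\in\bbC^*$ and $\mu\in\bbC$ such that $\deg(r_{fh}-\lambda r_f-\mu)<0$ for all $f\in G$.
\end{lem}

\begin{proof}
It suffices to consider generators. A column move does not change $r_f$. A map $\alpha X$ with $\alpha$ lower triangular changes it by an affine transformation. A map $X\beta$ adds $\beta_{21}/(f_1f_1')$ to it, where $f_1'$ is the new top left entry.
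\end{proof}

Our ping-pong table is the set
\[\Omega=\{f\in G^+ : \deg r_f>0\}.\]
Lemma \ref{lem:ratio} gives $\Omega H=\Omega$. Since $\deg r_k=0$ for $k\in K$, the group $R=KH$ is disjoint from $\Omega$. If $f\in\Omega$ and $\alpha_{12}\neq0$, the ratio $(\alpha_{21}+\alpha_{22}r_f)/(\alpha_{11}+\alpha_{12}r_f)$ of the matrix $\alpha f$ has degree at most $0$. Therefore
\begin{equation}\label{eq:ping}
\Omega k\cap\Omega=\emptyset\qquad\text{for all }k\in(K\setminus B)H.
\end{equation}
For non-constant $Q$ we have $\ell_Q\in\Omega$, so $\ell_Q\notin H$ and $\Omega\neq\emptyset$. It follows that $K\cap H=B$, that $(K\setminus B)H=R\setminus H$, and that $R\neq H\neq A$.

\subsection{Removing peaks}

Cancellations between leading forms are controlled by the following estimate.

\begin{lem}[Lamy--V\'en\'ereau]\label{lem:parachute}
Let $u,v\in\bbC[\SL]$ be algebraically independent, with $\deg u<\deg v$ and $\bar v\notin\bbC[\bar u]$. Then $\deg P(u,v)>\deg v-\deg u$ for every $P\in\bbC[y,z]\setminus\bbC[y]$.
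\end{lem}

\begin{proof}
The Jacobian determinant $D=\mathrm{Jac}(q,u,x_j,\cdot)$ induces a derivation of $\bbC[\SL]$ which kills $u$. As $du\wedge dv\neq0$ on the quadric, we can choose $j$ so that $Dv\neq0$. Computing with representatives of least degree gives $\deg Dw\leq\deg w+\deg u-1$ for all $w$. Since $D(P(u,v))=(\partial_zP)(u,v)\,Dv$, we get by induction
\begin{equation}\label{eq:derivative}
\deg(\partial_z^kP)(u,v)\leq\deg P(u,v)+k(\deg u-1)\qquad(k\geq0).
\end{equation}

Give $y,z$ the weights $\deg u,\deg v$. Let $M\geq\deg v$ be the weighted degree of $P$, and let $P_0$ be its part of weight $M$. Let $k$ be the multiplicity of $\bar v$ as a root of the non-zero polynomial $P_0(\bar u,z)\in\bbC(\bar u)[z]$. Then $(\partial_z^kP_0)(\bar u,\bar v)\neq0$, so the left side of \eqref{eq:derivative} equals $M-k\deg v$. If $k=0$, we are done.

Suppose that $k\geq1$. A homogeneous element of positive degree which lies in $\bbC(\bar u)$ is a monomial in $\bar u$, so $\bar v\notin\bbC(\bar u)$. The minimal polynomial of $\bar v$ over $\bbC(\bar u)$ thus has degree at least $2$, and its $k$-th power divides $P_0(\bar u,z)$. Hence $M\geq2k\deg v$, and \eqref{eq:derivative} yields $\deg P(u,v)\geq k(\deg v-\deg u+1)$.
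\end{proof}

Let $\Gamma$ be the graph with vertex set $G^+/B$ in which, for all $f$ and all non-constant $P,Q$, the vertex $fB$ is joined to $fc_PB$ by a \textit{column edge} and to $f\ell_QB$ by a \textit{row edge}. Vertices have a well-defined height. By \eqref{eq:height} and \eqref{eq:moves}, for non-constant $P$ and $Q$ we have
\begin{equation}\label{eq:descent}
\begin{aligned}
|fc_P|\leq|f|\ &\Longrightarrow\ 0<\deg P(f_1,f_3)\leq\deg s_f,\\
|f\ell_Q|\leq|f|\ &\Longrightarrow\ 0<\deg Q(f_1,f_2)\leq\deg r_f.
\end{aligned}
\end{equation}

\begin{lem}[peak reduction]\label{lem:peak}
Let $\xi',\xi''$ be neighbours of a vertex $\xi$ of $\Gamma$ with $|\xi'|\leq|\xi|$ and $|\xi''|\leq|\xi|$, at least one inequality being strict. Then $\xi'$ and $\xi''$ are joined by a path with at most two interior vertices, each of height less than $|\xi|$.
\end{lem}

\begin{proof}
We first choose a representative $f$ of $\xi$ from which both neighbours are reached by a single move. Any $f$ will do for a row edge, as $B$ normalises the row moves. The only issue is thus with two column edges, leading to $fc_PB$ and $fbc_{P'}B$ with $b=\alpha X\beta\in B$. By \eqref{eq:descent}, in both $f$ and $fb=\alpha f\beta$ only the second column has an entry of degree $|f|$. This forces $\beta$ to be upper triangular, so $b$ normalises the column moves and $f$ will do for both edges.

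If the two moves are of the same type, then $\xi'$ and $\xi''$ are equal or adjacent. So assume that the two neighbours are $fc_PB$ and $f\ell_QB$.

\medskip
\noindent\textit{Case 1: $P$ or $Q$ lies in $\bbC[y]$.} Say that $P$ does, the other case being symmetric. By \eqref{eq:moves} we have $f\ell_Qc_P=fc_P\ell_{Q'}$, where $Q'(y,z)=Q(y,z-yP(y))$. This element gives a common neighbour of $\xi'$ and $\xi''$. By \eqref{eq:height}, its height is $|fc_P|+|f\ell_Q|-|f|<|f|$.

\medskip
\noindent\textit{Case 2: neither does.} Say that $\deg s_f\leq\deg r_f$, the other case being symmetric. By \eqref{eq:descent},
\[0<\deg P(f_1,f_3)\leq\deg r_f=\deg f_3-\deg f_1.\]
Lemma \ref{lem:parachute} then forces $\bar f_3=\lambda\bar f_1^{\,n}$ for some $\lambda\in\bbC^*$ and $n\geq2$. Put $Q_0=-\lambda y^{n-1}$. The move $\ell_{Q_0}$ lowers $\deg r_f$, so $|f\ell_{Q_0}|<|f|$. The vertex $f\ell_{Q_0}B$ is equal or adjacent to $f\ell_QB$, and Case 1 joins it to $fc_PB$.
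\end{proof}

\subsection{Ping-pong}

\begin{prop}\label{prop:pong}
If $f\in G^+\setminus\Omega$ and $a\in A\setminus H$, then $fa\in\Omega$.
\end{prop}

\begin{proof}
Suppose that $fa\notin\Omega$. Since $a\in A$, some path $\xi_0,\dots,\xi_n$ in $\Gamma$ goes from $fB$ to $faB$. Choose one minimising $\sum_i3^{|\xi_i|}$. Lemma \ref{lem:peak} cannot apply at an interior vertex, as it would decrease this sum. So once the height strictly increases along an edge, it strictly increases along all later edges.

Column edges do not change the coset modulo $H$, and $a\notin H$, so the path has a row edge. The first one starts in $fH$, which is disjoint from $\Omega$. By \eqref{eq:descent}, the height strictly increases along it. In the same way, the last row edge ends in $faH$, so the height strictly decreases along it. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Consider a product $k_0a_1k_1\cdots a_nk_n$ with $n\geq1$, $a_i\in A\setminus H$, $k_i\in R$ and $k_1,\dots,k_{n-1}\notin H$. We have $k_0\notin\Omega$. Applying Proposition \ref{prop:pong} and \eqref{eq:ping} alternately, we find that $k_0a_1k_1\cdots a_n\in\Omega$. As $k_n^{-1}\notin\Omega$, the product is non-trivial. So the natural surjection $R*_HA\to G^+$ is injective.
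\end{proof}

\section{Application: The tame automorphism group of $\SL(\bbC)$}

It remains to check the hypotheses of Theorem A for the splitting of Theorem B. Conditions $2)$ and $3)$ both rest on Lemma \ref{lem:ratio}, together with the fact that a regular function of degree at most $0$ is constant.

\begin{lem}\label{lem:proper}
We have $R^\tau H\neq G^+$.
\end{lem}

\begin{proof}
The group $R^\tau$ is generated by $K$ and by the subgroup $A_0\subset A$ of all elements $\ell_Qb$ with $b\in B$. Both meet $H$ exactly in $B$. Every element of $R^\tau\setminus B$ is an alternating product of elements of $K\setminus B$ and $A_0\setminus B$, and such a product is a reduced word in $R*_HA$. Hence $R^\tau\cap A=A_0$.

Let $a=c_z\ell_z\in A$, so that $r_a=x_3/x_1+x_2+x_1x_3$. If $a\in R^\tau H$, then $a\in A_0H$, that is, $a\in\ell_QH$ for some $Q$. By Lemma \ref{lem:ratio}, the function $x_2+x_1x_3-\lambda Q(x_1,x_2)$ is then constant for some $\lambda$. This is impossible, since $x_1,x_2,x_3$ are algebraically independent.
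\end{proof}

\begin{lem}\label{lem:malnormal}
Let $Q=yz(y+1)(z+1)$ and $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)X$. Then only finitely many elements of $G^+$ fix both edges $\ell_Qe$ and $we$ of $T$.
\end{lem}

\begin{proof}
Let $h$ be such an element. The edges $\ell_Qe$, $e$, $we$ form a segment, so $h\in H$; in particular $\deg r_h\leq0$. We have $h\ell_Q\in\ell_QH$ and $r_{h\ell_Q}=r_h+Q(h_1,h_2)$. Lemma \ref{lem:ratio} therefore gives
\[Q(h_1,h_2)=\lambda Q(x_1,x_2)+\mu\]
for some constants $\lambda\neq0$ and $\mu$. The left side has degree $2\deg h_1+2\deg h_2$ and the right side has degree $4$. So $\deg h_1=\deg h_2=1$, and $|h|=1$ by \eqref{eq:height}. Thus $h$ comes from an affine bijection of $\bbC^4$ preserving the quadric. Such a map fixes the centre of the quadric, so $h\in O(q)\cap G^+=K$.

Both $h$ and $w^{-1}hw$ now lie in $K\cap H=B$, so $h=\mathrm{diag}(t,t^{-1})X\beta$ and $(h_1,h_2)=(x_1,x_2)\,t\beta$. The identity above then holds in the polynomial ring $\bbC[x_1,x_2]$, and evaluating it at the origin gives $\mu=0$. Comparing irreducible factors, we get $\{h_1+1,h_2+1\}=\{x_1+1,x_2+1\}$. So $t\beta$ is a permutation matrix and $t^2=\pm1$, which leaves finitely many possibilities for $h$.
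\end{proof}

\begin{proof}[Proof of Theorem C]
We apply Theorem A to $G=G^+\rtimes\langle\tau\rangle$ and to the splitting of Theorem B. Condition $1)$ holds because $R^\tau=\langle K,\ell_Q\rangle$ and $A^\tau=\langle B^\tau,c_P,\ell_Q\rangle$, with $B^\tau\subset K\subset R$. Condition $2)$ is Lemma \ref{lem:proper}. Condition $3)$ is Lemma \ref{lem:malnormal}, with $\gamma=w^{-1}\ell_Q$. The group $G$ is uncountable, hence not virtually cyclic, so it is acylindrically hyperbolic.

The remaining assertions hold for every acylindrically hyperbolic group: such a group is SQ-universal and has a non-trivial free normal subgroup, by \cite[Section 8]{DGO} and \cite[Theorem 1.2]{Osin}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, \textit{Publ. Math. Inst. Hautes \'Etudes Sci.} 122 (2015), 1--64.

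\bibitem{BFL} C. Bisi, J.-P. Furter and S. Lamy, The tame automorphism group of an affine quadric threefold acting on a square complex, \textit{J. \'Ec. polytech. Math.} 1 (2014), 161--223.

\bibitem{CS} P.-E. Caprace and M. Sageev, Rank rigidity for CAT(0) cube complexes, \textit{Geom. Funct. Anal.} 21 (2011), 851--891.

\bibitem{CM} I. Chatterji and A. Martin, A note on the acylindrical hyperbolicity of groups acting on CAT(0) cube complexes, arXiv:1610.06864.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \textit{Mem. Amer. Math. Soc.} 245 (2017), no. 1156.

\bibitem{Genevois} A. Genevois, Acylindrical hyperbolicity from actions on CAT(0) cube complexes: a few criteria, arXiv:1610.08759.

\bibitem{Hagen} M. F. Hagen, Weak hyperbolicity of cube complexes and quasi-arboreal groups, \textit{J. Topol.} 7 (2014), 385--418.

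\bibitem{KR} I. Kapovich and K. Rafi, On hyperbolicity of free splitting and free factor complexes, \textit{Groups Geom. Dyn.} 8 (2014), 391--414.

\bibitem{LP} S. Lamy and P. Przytycki, Acylindrical hyperbolicity of the three-dimensional tame automorphism group, arXiv:1610.05457.

\bibitem{LV} S. Lamy and S. V\'en\'ereau, The tame and the wild automorphisms of an affine quadric threefold, \textit{J. Math. Soc. Japan} 65 (2013), 299--320.

\bibitem{Martin} A. Martin, On the acylindrical hyperbolicity of the tame automorphism group of $\SL(\bbC)$, arXiv:1512.07526.

\bibitem{MO} A. Minasyan and D. Osin, Acylindrical hyperbolicity of groups acting on trees, \textit{Math. Ann.} 362 (2015), 1055--1105.

\bibitem{MOerratum} A. Minasyan and D. Osin, Erratum to the paper ``Acylindrical hyperbolicity of groups acting on trees'', arXiv:1711.09486.

\bibitem{Osin} D. Osin, Acylindrically hyperbolic groups, \textit{Trans. Amer. Math. Soc.} 368 (2016), 851--888.

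\bibitem{Serre} J.-P. Serre, \textit{Trees}, Springer, 1980.

\bibitem{SU} I. P. Shestakov and U. U. Umirbaev, Poisson brackets and two-generated subalgebras of rings of polynomials, \textit{J. Amer. Math. Soc.} 17 (2004), 181--196.

\bibitem{SV} I. Soroko and N. Vaskou, Acylindrical hyperbolicity of automorphism groups and property $R_\infty$ for generalized Higman groups, arXiv:2604.27526.

\bibitem{Venereau} S. V\'en\'ereau, A parachute for the degree of a polynomial in algebraically independent ones, \textit{Math. Ann.} 349 (2011), 589--597.

\end{thebibliography}

\end{document}
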